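\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathrm{Sp}_{T(n)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Om}{\Omega^\infty}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\coAlg}{coAlg}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\TAQ}{TAQ}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\begin{document}
\title{Rigidity of unstable $v_n$-periodic homotopy theory}
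\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\geq 1$ we classify the colimit-preserving endofunctors of the $\infty$-category of $v_n$-periodic spaces. They form the $\infty$-category of noncounital cocommutative coalgebras in $T(n)$-local spectra. It follows that the space of autoequivalences is contractible, so the identification of $v_n$-periodic spaces with spectral Lie algebras is unique. We also deduce that on loop spaces the Bousfield--Kuhn functor does not split naturally off any stage of its Goodwillie tower.
\end{abstract}

\section{Introduction}

Quillen described simply connected rational spaces in two equivalent ways: by Lie algebras, which record homotopy groups, and by cocommutative coalgebras, which record homology. Both descriptions have analogues at a prime $p$ and a chromatic height $n\geq1$. Rational spaces are then replaced by the $\infty$-category $\M$ obtained from $p$-local pointed spaces by inverting the $v_n$-periodic equivalences \cite{Bou}, and rational chain complexes by the $\infty$-category $\C$ of $T(n)$-local spectra.

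The Lie description survives at positive height. Eldred, Heuts, Mathew and Meier \cite{EHMM} proved that the Bousfield--Kuhn functor $\Phi\colon\M\to\C$ preserves geometric realizations and is monadic, and Heuts \cite{Heu} identified the algebras over its monad with spectral Lie algebras. The coalgebra description does not survive. The $T(n)$-local suspension spectrum, with its reduced diagonal, defines a functor
\[
C\colon \M\longrightarrow \coAlg(\C)
\]
to noncounital cocommutative coalgebras. Behrens and Rezk \cite{BR} recover the $K(n)$-localization of $\Phi$ of a sphere from its cochains, but the corresponding statement fails for wedges of spheres \cite{BH}. At height one, examples of Langsetmo and Stanley \cite{LS} show that $C$ need not even be conservative. Barkan, Heuts and Shi \cite{BHS} give a detailed comparison of the homotopical and homological localizations.

This leaves two questions. Is the identification of $\M$ with Lie algebras unique, or does $\M$ have hidden symmetries? And if coalgebras do not model the objects of $\M$, do they have some other intrinsic meaning in $v_n$-periodic homotopy theory? We know of no earlier answer to either question, nor of a conjecture about them in print. Our main theorem answers the second.

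\begin{thm}\label{thm:main}
For every prime $p$ and every $n\geq 1$ there is an equivalence
\[
\Fun^L(\M,\M)\simeq \coAlg(\C),
\]
where the left side consists of the functors that preserve colimits. The functor $F$ and the coalgebra $B$ correspond when $C(FX)\simeq B\otimes C(X)$ naturally in $X$.
\end{thm}

The answer to the first question follows.

\begin{thm}\label{thm:rigid}
The space of autoequivalences of $\M$ is contractible. Hence so is the space of equivalences between $\M$ and the $\infty$-category of spectral Lie algebras in $\C$.
\end{thm}

Theorem \ref{thm:main} also computes natural operations. Rationally, the loop object of a Lie algebra is naturally abelian \cite[Chapter 6]{GR}. The homotopy of a loop space is therefore a natural retract of its homology, which is the first stage of the Goodwillie tower. At positive height no stage has this property. Below, $\Omega$ is the loop functor of $\M$, and $P_k\Phi$ is the $k$th Goodwillie approximation of $\Phi\colon\M\to\C$.

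\begin{thm}\label{thm:loops}
For every $k$ and every finite spectrum $V$, all natural transformations
\[
V\otimes (P_k\Phi)(\Omega X)\longrightarrow V\otimes\Phi(\Omega X)
\]
are null. In particular, if $V$ is not $T(n)$-acyclic, the canonical map in the other direction has no natural retraction.
\end{thm}

This is a statement about functors. We do not decide whether the tower converges on each individual loop space.

The closest earlier results concern functors with a stable source or target. Heuts \cite{Heu} showed that $\C$ is the stabilization of $\M$, and Shi \cite{Shi} showed that it is also the costabilization. Theorem \ref{thm:main} treats the case where both source and target are unstable. It is an analogue of the Eilenberg--Watts theorem for modules and of Kan's description of cogroups in groups \cite{Kan}. The idea that coalgebras act on algebras is classical; see \cite{AJ}.

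The main step, Theorem \ref{thm:koszul}, is that $C$ becomes an equivalence when objects are replaced by reduced functors on $\M$ that preserve sifted colimits. Because $\Phi$ preserves geometric realizations, such functors have a filtration by degree, and degree can do the work that connectivity does in Quillen's theory. This step is a version of the pro-nilpotent Koszul duality of Francis and Gaitsgory \cite{FG}; compare also \cite{CH}. We prove it directly, without choosing a model of the Lie operad.

Sections \ref{sec:M} and \ref{sec:coalg} collect what we need about $\M$ and about coalgebras. Section \ref{sec:koszul} contains the main step, Section \ref{sec:rigid} proves Theorems \ref{thm:main} and \ref{thm:rigid}, and Section \ref{sec:loops} proves Theorem \ref{thm:loops}. All categorical notions are $\infty$-categorical. Sums and tensor products in $\C$ are $T(n)$-localized, and $\one$ is the unit. A functor is \emph{reduced} if it preserves the zero object, and $\Nat$ denotes a space of natural transformations.

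\section{The category $\M$}\label{sec:M}

We regard $\M$ as the full subcategory of pointed spaces denoted $\mathcal M_n^f$ in \cite{EHMM,Heu}. Its objects are the $d$-connected covers of the fibers of the maps $L_n^fY\to L_{n-1}^fY$, for a fixed large $d$. These constructions preserve finite products, so finite products in $\M$ are products of spaces. We write $\Si\colon\M\to\C$ for the $T(n)$-local suspension spectrum.

\begin{thm}[\cite{Bou,EHMM,Heu}]\label{thm:inputs}
The $\infty$-category $\M$ is pointed and compactly generated, and the following hold.
\begin{itemize}
\item[(i)] The functor $\Phi$ is conservative, preserves sifted colimits, and has a left adjoint $\Theta$.
\item[(ii)] The functor $\Si$ has a right adjoint $\Om$, and this adjunction exhibits $\C$ as the stabilization of $\M$. Moreover $\Si\Theta\simeq\id$ and $\Phi\Om\simeq\id$.
\item[(iii)] There is a natural equivalence
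\[
\Phi\Theta E\simeq\bigoplus_{k\geq1}(\mathbf L(k)\otimes E^{\otimes k})_{h\Sigma_k},
\]
where $\mathbf L(k)$ is the $k$th derivative of the identity and $\mathbf L(1)=\one$. The $k$th Goodwillie layer of $\Phi$ is $X\mapsto(\mathbf L(k)\otimes(\Si X)^{\otimes k})_{h\Sigma_k}$.
\end{itemize}
\end{thm}

Put $T=\Phi\Theta$ and $K=\Si\Om$, and let $\epsilon\colon K\to\id$ be the counit. The bar resolution splits after applying $\Phi$, so (i) gives
\begin{equation}\label{eq:bar}
\id_\M\simeq|(\Theta\Phi)^{\bullet+1}|.
\end{equation}
It also follows from (i) and $\Phi\Om\simeq\id$ that $\Om$ preserves sifted colimits. Since $\C$ is a symmetric monoidal localization of spectra, the universal property of stabilization gives equivalences
\begin{equation}\label{eq:stab}
\C\simeq\Fun^L(\C,\C)\simeq\Fun^L(\M,\C),\qquad B\mapsto B\otimes\Si.
\end{equation}
We will often use that an adjunction $L\dashv R$ yields equivalences
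\begin{equation}\label{eq:mate}
\Nat(GR,G')\simeq\Nat(G,G'L).
\end{equation}

We need two special properties of $T(n)$-local spectra.

\begin{thm}[Kuhn \cite{KuhnTate}]\label{thm:tate}
For an object of $\C$ with an action of a finite group, the norm map from homotopy orbits to homotopy fixed points is an equivalence.
\end{thm}

Thus these fixed points commute with colimits. They also commute with tensoring by any object, because the shifts of $\one$ generate $\C$ under colimits.

\begin{thm}[{Heuts \cite[Section 4]{Heu}}]\label{thm:coan}
Let $\E$ be the $\infty$-category of reduced endofunctors of $\C$ that preserve sifted colimits. The functor
\[
\prod_{k\geq1}\Fun(B\Sigma_k,\C)\to\E,\qquad
(A_k)\mapsto\Big(E\mapsto\bigoplus_k(A_k\otimes E^{\otimes k})_{h\Sigma_k}\Big),
\]
is an equivalence.
\end{thm}

We write $\partial_kH$ for the $k$th coefficient of $H\in\E$, and call $H$ \emph{$k$-reduced} if $\partial_jH=0$ for $j<k$. Degrees add under tensor products. So for $H$ homogeneous of degree $j$ and $G\in\E$, the formula $HG=(\partial_jH\otimes G^{\otimes j})_{h\Sigma_j}$ shows the following.
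\begin{itemize}
\item[($*$)] The composite $HG$ is $j$-reduced. A map $G\to G'$ that is an equivalence on $\partial_i$ for $i\leq k-j+1$ induces an equivalence $\partial_k(HG)\to\partial_k(HG')$.
\end{itemize}

\begin{lem}\label{lem:linear}
The counit $\epsilon\colon K\to\id$ and the map $\Phi\Theta\to\Phi\Om\Si\Theta\simeq\Phi\Om$ are equivalences on $\partial_1$.
\end{lem}

\begin{proof}
For $H=B\otimes-$, the map $\epsilon^*\colon\Nat(\id,H)\to\Nat(K,H)\simeq\Nat(\Si,H\Si)$ is an equivalence by \eqref{eq:stab}. By Theorem \ref{thm:coan} it is the map $\Map(\one,B)\to\Map(\partial_1K,B)$. Since $B$ is arbitrary, $\partial_1\epsilon$ is an equivalence.

The composite $\id\to\Phi\Theta\to\Phi\Om\Si\Theta$ is the unit of an adjunction whose left adjoint $\Si\Theta$ is an equivalence. So on $\partial_1$ the second map is an endomorphism of $\one$ with a section. It is invertible because the ring $\pi_0\one$ is commutative.
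\end{proof}

The coefficient of $E\mapsto B\otimes E^{\otimes k}$ is the coinduced object $\prod_{\Sigma_k}B$. Projection to the factor indexed by the identity therefore gives an equivalence
\begin{equation}\label{eq:lead}
\ell\colon\Nat(H,B\otimes(-)^{\otimes k})\xrightarrow{\ \simeq\ }\Map(\partial_kH,B)\qquad(H\in\E).
\end{equation}
Recall that the multilinearization of the $k$th cross effect of $H$ is $\partial_kH\otimes E_1\otimes\dots\otimes E_k$. In these terms, $\ell(\alpha)$ is obtained from
\begin{equation}\label{eq:cross}
H\Big(\bigoplus_i E_i\Big)\xrightarrow{\ \alpha\ }B\otimes\Big(\bigoplus_iE_i\Big)^{\otimes k}\longrightarrow B\otimes E_1\otimes\dots\otimes E_k
\end{equation}
by restricting to the cross effect and multilinearizing.

Let $\Gamma^kE=(E^{\otimes k})^{h\Sigma_k}$, which is homogeneous of degree $k$ by Theorem \ref{thm:tate}. The $k$-fold reduced diagonal $\Delta^{(k)}$ gives a map $\epsilon^{\otimes k}\Delta^{(k)}\colon KE\to E^{\otimes k}$, and its symmetry gives a lift $\delta_k\colon K\to\Gamma^k$. The next lemma is a form of Kuhn's splitting of $K$ \cite{KuhnAQ} that keeps track of the diagonal.

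\begin{lem}\label{lem:diagonal}
The map $\ell(\epsilon^{\otimes k}\Delta^{(k)})\colon\partial_kK\to\one$ is an equivalence. There is a splitting $K\simeq\bigoplus_{k\geq1}\Gamma^k$ whose projections are the maps $\delta_k$.
\end{lem}

\begin{proof}
Put $X_i=\Om E_i$. Since $\Om$ preserves products, the map \eqref{eq:cross} is here
\[
\Si(X_1\times\dots\times X_k)\longrightarrow\Si X_1\otimes\dots\otimes\Si X_k\xrightarrow{\ \epsilon^{\otimes k}\ }E_1\otimes\dots\otimes E_k .
\]
The first arrow collapses the product to the smash product, so it identifies its target with the cross effect. The second becomes an equivalence on multilinearization, by Lemma \ref{lem:linear}. This proves the first claim.

The $k$th cross effect of $\Gamma^k$ is $(\bigoplus_{\sigma\in\Sigma_k}E_{\sigma(1)}\otimes\dots\otimes E_{\sigma(k)})^{h\Sigma_k}$. Hence $\ell$ also takes the canonical map $\Gamma^k\to(-)^{\otimes k}$ to an equivalence. So $\partial_k\delta_k$ is an equivalence, and Theorem \ref{thm:coan} gives the splitting.
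\end{proof}

\section{Coalgebras and comonadicity}\label{sec:coalg}

For a symmetric monoidal $\infty$-category $\D$, let $\coAlg(\D)$ be the opposite of the $\infty$-category of nonunital commutative algebras in $\D^{\mathrm{op}}$. We call its objects \emph{coalgebras}. The forgetful functor to $\D$ is conservative and creates colimits. A tensor product of coalgebras is a coalgebra \cite[Section 3.2.4]{HA}, and the unit for this operation is $\one$.

\begin{prop}\label{prop:coalg}
\begin{itemize}
\item[(i)] Let $B$ be a coalgebra and $B\to G$ a map in $\D$. Suppose that for every $G'\in\D$ the comultiplications exhibit $G'\otimes B$ as the limit $\prod_{k\geq1}(G'\otimes G^{\otimes k})^{h\Sigma_k}$ in $\D$. Then $B$ is the cofree coalgebra on $G$.
\item[(ii)] A cosimplicial coalgebra whose underlying cosimplicial object is split has a totalization, and the forgetful functor preserves it.
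\end{itemize}
\end{prop}

\begin{proof}
Part (i) is dual to the description of free algebras as operadic colimits in \cite[Sections 3.1.1 and 3.1.3]{HA}. For (ii), embed $\D^{\mathrm{op}}$ in its presheaves with Day convolution, enlarging the universe if necessary. Realizations of algebras in presheaves are computed on underlying objects \cite[Proposition 3.2.3.1]{HA}. The embedding preserves split realizations, so the realization in question is representable.
\end{proof}

We use the Barr--Beck--Lurie theorem in the following form.

\begin{thm}[{dual of \cite[Corollary 4.7.3.16]{HA}}]\label{thm:BB}
Let $D\colon\F\to\A$ and $U\colon\A\to\R$ be functors. Suppose that $UD$ and $U$ are conservative and have right adjoints $R$ and $R'$. Suppose that for each of these two functors, the cosimplicial objects that it splits have totalizations, which it preserves. If the canonical map $DR\to R'$ is an equivalence, then $D$ is an equivalence.
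\end{thm}

Rigidity will come from the next observation.

\begin{lem}\label{lem:invertible}
The coalgebras $B$ whose underlying object is invertible and whose comultiplication $\Delta_B$ is an equivalence span a contractible $\infty$-groupoid. It contains every coalgebra $B$ for which there is a coalgebra $B'$ with $B\otimes B'\simeq\one$.
\end{lem}

\begin{proof}
The coalgebra $\one$ has both properties. If $B$ has them, invertibility gives an equivalence $e\colon B\to\one$ with $e\otimes B\simeq\Delta_B^{-1}$. Thus $e$ is a counit up to homotopy. By \cite[Section 5.4.4]{HA}, counital coalgebras are equivalent to the coalgebras having a counit up to homotopy, with the maps that preserve it up to homotopy. These maps include all equivalences. So our $\infty$-groupoid is that of the counital coalgebras whose counit is an equivalence. These are the terminal counital coalgebras, and they form a contractible space.

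Now suppose $B\otimes B'\simeq\one$. Both underlying objects are invertible, and $\Delta_B\otimes\Delta_{B'}$ is an equivalence. Factoring this map in its two possible orders shows that $\Delta_B$ has a left inverse and a right inverse, each after tensoring with an invertible object. Hence $\Delta_B$ is an equivalence.
\end{proof}

\section{Functors are determined by their coalgebras}\label{sec:koszul}

\begin{defn}
We write $\R$, $\F$ and $\A$ for the $\infty$-categories of reduced functors on $\M$ that preserve sifted colimits and take values in $\C$, in $\M$ and in $\coAlg(\C)$, respectively.
\end{defn}

\begin{thm}\label{thm:koszul}
Composition with $C$ is an equivalence $\F\to\A$.
\end{thm}

We begin with the formal properties of these categories. By \eqref{eq:bar}, each $G\in\R$ has a resolution
\begin{equation}\label{eq:res}
G\simeq|G(\Theta\Phi)^{\bullet+1}|,\qquad G(\Theta\Phi)^{s+1}=(G\Theta T^s)\,\Phi,\qquad G\Theta T^s\in\E.
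\end{equation}
Similarly, each $F\in\F$ is the realization of the functors $\Theta(T^s\Phi F)$. So $\R$ is generated under colimits by the functors $H\Phi$, and $\F$ by the functors $\Theta H\Phi$, where $H$ runs through a set of generators of $\E$. Both are closed under colimits in the presentable $\infty$-categories of functors preserving filtered colimits. Hence both are presentable. Their limits need not be computed pointwise.

For $G\in\R$ put $\partial_kG=\partial_k(G\Theta)$, and call $G$ $k$-reduced if $G\Theta$ is. The functor $G\mapsto G\Theta$ from $\R$ to $\E$ preserves colimits. It has the left adjoint $H\mapsto H\Phi$ by \eqref{eq:mate}, and it is conservative by \eqref{eq:res}. Therefore the functors $\partial_k$ on $\R$ preserve limits and colimits and are jointly conservative.

The proof of the theorem uses two propositions, which we prove afterwards.

\begin{prop}\label{prop:cofree}
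For $G\in\R$, the counit $\epsilon G\colon KG\to G$ exhibits $C\Om G$ as the cofree object of $\A$ on $G$.
\end{prop}

\begin{prop}\label{prop:filtration}
There are fiber sequences $\Phi^{k+1}\to\Phi^k\to H_k\Si$ in $\R$, for $k\geq1$, such that $\Phi^1=\Phi$, $H_1\simeq\id$, and $H_k\in\E$ is homogeneous of degree $k$. For every $F\in\F$, the functor $\Phi^kF$ is $k$-reduced.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
We apply Theorem \ref{thm:BB}, with $D$ composition with $C$ and $U$ the forgetful functor. Then $UD$ is composition with $\Si$, and its right adjoint is composition with $\Om$. Proposition \ref{prop:cofree} says that $U$ has a right adjoint and that the two right adjoints agree under $D$. The functor $U$ is conservative, and it satisfies the condition on totalizations by Proposition \ref{prop:coalg}(ii). It remains to check these two properties for $UD$.

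Let $f$ be a map in $\F$ such that $\Si f$ is an equivalence. Then every $H_j\Si f$ is an equivalence. Since $\partial_k(\Phi^{k+1}F)=0$ for all $F$, the fiber sequences of Proposition \ref{prop:filtration} show that $\partial_k(\Phi f)$ is an equivalence for every $k$. So $\Phi f$ is an equivalence, and hence so is $f$.

Next let $F^\bullet$ be a cosimplicial object of $\F$ such that $\Si F^\bullet$ is split, with totalization $G$. Let $F=\Tot F^\bullet$ in $\F$. We must show that $\varphi\colon\Si F\to G$ is an equivalence. Call $Q\in\R$ \emph{$k$-good} if
\[
\partial_k(QF)\longrightarrow\Tot\partial_k(QF^\bullet)
\]
is an equivalence. If two terms of a fiber sequence are $k$-good, so is the third. The functor $\Si$ is $k$-good exactly when $\partial_k\varphi$ is an equivalence, and we prove this by induction on $k$.

The functor $\Phi$ is $k$-good, because composition with $\Phi$ is a right adjoint $\F\to\R$ and $\partial_k$ preserves limits. The functor $\Phi^{k+1}$ is $k$-good because both sides vanish. For $2\leq j\leq k$ we have
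\[
\Tot\partial_k(H_j\Si F^\bullet)\simeq\partial_k(H_jG),
\]
since every functor preserves split totalizations. The map $\partial_k(H_j\varphi)$ is an equivalence by ($*$) and the inductive hypothesis, so $H_j\Si$ is $k$-good. The fiber sequences now show in turn that $\Phi^k,\dots,\Phi^2$ and finally $H_1\Si\simeq\Si$ are $k$-good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cofree}]
Let $\R^+$ consist of all functors $\M\to\C$ that preserve sifted colimits. It is symmetric monoidal under the pointwise tensor product, and $\A$ is the full subcategory of $\coAlg(\R^+)$ on the reduced functors. Splitting off the value at the zero object identifies the underlying $\infty$-category of $\R^+$ with $\C\times\R$. In particular, limits in $\R$ are also limits in $\R^+$.

We check the criterion of Proposition \ref{prop:coalg}(i). Let $G'\in\R^+$. By Lemma \ref{lem:diagonal} and Theorem \ref{thm:tate}, the comultiplications are the projections of a splitting
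\[
G'\otimes KG\simeq\bigoplus_{k\geq1}G'\otimes\Gamma^kG\simeq\bigoplus_{k\geq1}(G'\otimes G^{\otimes k})^{h\Sigma_k}.
\]
The fixed points here are formed pointwise. They lie in $\R$, so they are also the fixed points in $\R$. The $k$th summand is $k$-reduced. Each $\partial_j$ therefore vanishes on all but finitely many summands, and it follows that the map from the sum to the product in $\R$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filtration}]
Let $G\in\R$ be $k$-reduced. By ($*$), the functors $J_s=G\Theta T^s$ in \eqref{eq:res} are $k$-reduced. This has two consequences.

First, for $F\in\F$ the functor $GF\Theta$ is the realization of the functors $J_s(\Phi F\Theta)$. So $GF$ is $k$-reduced.

Second, the map $G\Theta\to G\Om\Si\Theta\simeq G\Om$ is the realization of the maps $J_s\Phi\Theta\to J_s\Phi\Om$. By Lemma \ref{lem:linear} and ($*$), it is an equivalence on $\partial_k$. Let $H$ be the homogeneous summand of degree $k$ of $G\Om\in\E$. Then the composite
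\[
G\longrightarrow G\Om\Si\longrightarrow H\Si
\]
is an equivalence on $\partial_k$. Its source and target are $k$-reduced, so its fiber is $(k+1)$-reduced.

Apply this construction repeatedly, starting with $G=\Phi$ and $k=1$. The first step gives $H_1\simeq\id$, because $\Phi\Om\simeq\id$.
\end{proof}

\section{The category $\M$ is rigid}\label{sec:rigid}

In view of Theorem \ref{thm:koszul}, we first classify the colimit-preserving functors from $\M$ to coalgebras.

\begin{prop}\label{prop:tensor}
The functor $B\mapsto B\otimes C(-)$ is an equivalence
\[
\coAlg(\C)\longrightarrow\Fun^L(\M,\coAlg(\C)).
\]
\end{prop}

\begin{proof}
The inclusion of constant functors $\C\to\R^+$ is symmetric monoidal, and $\Si$ is a coalgebra in $\R^+$. Their tensor product $B\mapsto B\otimes\Si$ is thus a map between the nonunital $\infty$-operads underlying $\C^{\mathrm{op}}$ and $(\R^+)^{\mathrm{op}}$. On coalgebras it induces the functor of the statement.

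We claim that this map of $\infty$-operads is fully faithful. Let $k\geq1$ and $B'=B_1\otimes\dots\otimes B_k$. On spaces of $k$-ary operations the map is
\[
\Map(B,B')\longrightarrow\Nat\big(B\otimes\Si,\,B'\otimes(\Si)^{\otimes k}\big),\qquad f\mapsto f\otimes\Delta^{(k)}.
\]
By \eqref{eq:mate} and \eqref{eq:lead}, the target is
\[
\Nat\big(B\otimes K,\,B'\otimes(-)^{\otimes k}\big)\simeq\Map(B\otimes\partial_kK,B').
\]
Under these identifications $f$ goes to $f\otimes\ell(\epsilon^{\otimes k}\Delta^{(k)})$. Lemma \ref{lem:diagonal} now proves the claim.

The induced functor on coalgebras is therefore fully faithful. Its image consists of the coalgebras in $\R^+$ whose underlying functor has the form $B\otimes\Si$. By \eqref{eq:stab}, these are exactly the ones that preserve colimits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:koszul} and Proposition \ref{prop:tensor}, it suffices to show that $F\in\F$ preserves colimits if and only if $CF$ does. One direction holds because $C$ preserves colimits.

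Suppose that $CF$ preserves colimits, and write $\vee$ for the coproduct in $\M$. As $Z$ varies, the maps
\[
FZ\vee FZ\longrightarrow F(Z\vee Z)
\]
form a morphism of $\F$. Composition with $C$ inverts it, so it is an equivalence by Theorem \ref{thm:koszul}. Any two objects $X$ and $Y$ are retracts of $Z=X\vee Y$, so $FX\vee FY\to F(X\vee Y)$ is a retract of an equivalence. Thus $F$ preserves finite coproducts. It also preserves sifted colimits, and hence all colimits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $F$ and $F'$ correspond to $B$ and $B'$, then $CFF'\simeq B\otimes CF'\simeq B\otimes B'\otimes C$. So $FF'$ corresponds to $B\otimes B'$, while the identity corresponds to $\one$. Theorem \ref{thm:main} therefore identifies the space of autoequivalences with a nonempty union of components of the contractible space of Lemma \ref{lem:invertible}. The second assertion follows, because an equivalence with Lie algebras exists by \cite{Heu}.
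\end{proof}

We record two further consequences. Like every pointed presentable $\infty$-category, $\M$ is tensored over pointed spaces. We write $A\wedge X$ for this action and $X\mapsto X^A$ for its right adjoint. The coalgebra $C(A)$ is defined for every pointed space $A$, and it is exactly what this action remembers of $A$.

\begin{cor}\label{cor:spaces}
The functor $A\wedge-$ corresponds to $C(A)$. Hence for all pointed spaces $A$ and $A'$,
\[
\Nat(A\wedge-,\,A'\wedge-)\simeq\Map_{\coAlg(\C)}(C(A),C(A')).
\]
\end{cor}

\begin{proof}
Both $C(A)$ and the coalgebra corresponding to $A\wedge-$ are colimit-preserving functors of the pointed space $A$. Both send $S^0$ to $\one$, so they agree.
\end{proof}

\begin{cor}
There is no unital monoidal structure on $\M$ that preserves colimits in each variable.
\end{cor}

\begin{proof}
Such a structure gives a colimit-preserving functor $\M\to\Fun^L(\M,\M)$ that takes the unit $U$ to the identity. By Theorem \ref{thm:main} and Proposition \ref{prop:tensor}, there is then a coalgebra $B$ with $B\otimes C(U)\simeq\one$. So $C(U)\simeq\one$ by Lemma \ref{lem:invertible}, and every $\Delta^{(k)}$ on $\Si U$ is an equivalence.

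Choose a nonzero map to $\Si U$ from a compact object of $\C$. The space $U$ is connected, so this map factors through the suspension spectrum of a finite connected complex $U'$ mapping to $U$. The reduced diagonal $U'\to(U')^{\wedge k}$ is null for $k>\dim U'$. Hence the equivalence $\Delta^{(k)}$ kills a nonzero map, which is impossible.
\end{proof}

\section{Loop spaces admit no natural splitting}\label{sec:loops}

Theorem \ref{thm:loops} is a consequence of the following vanishing statement.

\begin{prop}\label{prop:vanish}
For every $H\in\E$, the spectrum of natural transformations $H\Si\Omega\to\Phi$ is zero.
\end{prop}

We will use Corollary \ref{cor:spaces} to reduce this to a property of wedges of circles. The stabilization of nonunital commutative ring spectra is the $\infty$-category of spectra, and the infinite loop object associated to a spectrum $E$ has underlying spectrum $E$ \cite{BM}, \cite[Section 7.3.4]{HA}. The left adjoint is topological Andr\'e--Quillen homology, written $\TAQ$. We identify nonunital rings with augmented ones, so that $\TAQ$ is the fiber of the cotangent complex at the augmentation.

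\begin{lem}\label{lem:circles}
Let $A$ be a finite wedge of circles, and let $R_0=\mathbb S^{A_+}$ be its ring of spherical cochains, augmented by the basepoint. Then $\TAQ(R_0)/p=0$.
\end{lem}

\begin{proof}
Let $R=\mathbb S\otimes_{R_0}\mathbb S$ be the suspension of $R_0$ in augmented rings, so that $\TAQ(R)\simeq\Sigma\TAQ(R_0)$. The augmentation ideal $N$ of $R_0$ is a finite sum of copies of $\mathbb S^{-1}$. The skeletal filtration of the bar construction has quotients $\Sigma^sN^{\otimes s}$, so $R$ is connective, and hence so is $\TAQ(R)$. It therefore suffices to show that $\Fp\otimes\TAQ(R)=0$. By base change, this will follow if the $\Fp$-algebra
\[
\Fp\otimes R\simeq\Fp\otimes_{C^*(A;\Fp)}\Fp
\]
has zero cotangent complex.

Let $\pi$ be the free group $\pi_1A$, and let $M$ be the ring of those functions $\pi\to\Fp$ that factor through a finite $p$-group quotient $\pi/W$. We view $M$ as a local system of rings on $A$. For a local system $M'$ there is a comparison map
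\[
C^*(A;M')\otimes_{C^*(A;\Fp)}\Fp\longrightarrow M'.
\]
It is an equivalence for $M'=\Fp$. Since $A$ is finite, the same holds for filtered colimits of iterated extensions of $\Fp$, and $M$ is such a colimit.

Moreover, $H^*(A;M)$ is the colimit of the groups $H^*(W;\Fp)$. Each $W$ is free of finite rank, and $H^1(W;\Fp)$ restricts to zero on $[W,W]W^p$, which is again normal of $p$-power index in $\pi$. So evaluation at the basepoint and the identity is an equivalence $C^*(A;M)\to\Fp$ of $C^*(A;\Fp)$-algebras. We conclude that $\Fp\otimes R\simeq M$ as commutative $\Fp$-algebras. The ring $M$ is a filtered colimit of finite products of copies of $\Fp$. These are \'etale, so its cotangent complex vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
The functors $G\in\R$ whose mapping spectrum to $\Phi$ is zero form a stable subcategory closed under colimits. The $\infty$-category $\E$ is generated under colimits and shifts by the functors $E\mapsto E^{\otimes k}$. Also, $(\Si\Omega X)^{\otimes k}$ is the total cofiber of a cube of functors $\Si((\Omega X)^j)$ with $j\leq k$. It therefore suffices to treat the functor $X\mapsto\Si(X^A)$, where $A$ is a finite wedge of circles.

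For $m\in\mathbb Z$, let $B_m$ be the coalgebra corresponding to the colimit-preserving functor $\Theta\Sigma^m\Si$. By \eqref{eq:mate} and Corollary \ref{cor:spaces},
\begin{align*}
\Nat\big(\Sigma^m\Si((-)^A),\Phi\big)&\simeq\Nat\big(\Sigma^m\Si,\Phi(A\wedge-)\big)\\
&\simeq\Nat\big(\Theta\Sigma^m\Si,A\wedge-\big)\\
&\simeq\Map_{\coAlg(\C)}(B_m,C(A)).
\end{align*}
The underlying spectrum of $B_m$ is $\Sigma^m\one$, because $\Si\Theta\simeq\id$. Since $\Theta$ commutes with suspension, $\Sigma B_m\simeq B_{m+1}$ as coalgebras.

Both $B_m$ and $C(A)$ are dualizable. The last space is therefore the space of maps of nonunital commutative rings $C(A)^\vee\to B_m^\vee$. The source is the $T(n)$-localization of the augmentation ideal of $R_0$. The target is $T(n)$-local, and the equivalences $B_m^\vee\simeq\Omega B_{m-1}^\vee$ make it an infinite loop object in nonunital commutative ring spectra. So the space is
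\[
\Map(\TAQ(R_0),\Sigma^{-m}\one).
\]
As $n\geq1$, the spectrum $\one$ is $p$-complete. Lemma \ref{lem:circles} shows that this space is contractible for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
By Theorem \ref{thm:inputs}(iii), $P_k\Phi$ is a finite extension of functors $H\Si$ with $H\in\E$. By Proposition \ref{prop:vanish}, the mapping spectrum from $(P_k\Phi)\Omega$ to $\Phi\Omega\simeq\Sigma^{-1}\Phi$ is zero. Tensoring source and target with $V$ tensors this spectrum with $V^\vee\otimes V$, so it stays zero. A natural retraction would thus force $V\otimes\Phi\Omega=0$. But the value of this functor on $\Om\Sigma\one$ is $L_{T(n)}V$.
\end{proof}

\end{document}
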